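# Minimum-Energy Generation of Photon Pairs by Stimulated Emission in Ring Resonators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stimulated third-order parametric down-conversion (StTOPDC) produces photon pairs from a pump and a seed. Its efficiency in a microring has been calculated to first order, for prescribed inputs. Here we determine the least input energy that gives a chosen pair yield in one temporal mode, over all waveforms, for any linewidths and at any gain. The optimal pulses are unique, and their energy is the value of a concave maximization problem. For a ring previously proposed for StTOPDC, a closed formula gives the minimum pump energy to within 0.23% at every gain. This minimum is at least 23 times below the energy needed with the pulse considered earlier. We also bound the total number of pairs that any waveform can generate.

---

Parametric processes in resonators are a standard source of photon pairs and squeezed light. In StTOPDC, a pump photon splits into three, a seed stimulates the emission of one of them, and the other two form a pair [1]. Time correlations from this process have recently been observed in a bulk crystal [2]. The interaction is weak, so it is important to know how much can be obtained from a given input energy.

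Banic, Liscidini, and Sipe calculated the first-order StTOPDC rate in a microring with continuous-wave (CW) inputs, and showed that a short Gaussian pump gives nearly separable pairs [3,4]. In related resonant sources, pulsed squeezing has been studied numerically [5], and the pulse duration, couplings, and detuning have been optimized for given pulse shapes [6–8]. The closest result to ours is that of Krasnok [9], who found the best of all waveforms for lowest-order conversion. That solution requires the driven resonances to share one linewidth, and the generated resonance to be very broad or very narrow. For a finite generated linewidth, Ref. [9] gives a stationarity condition and leaves global optimality open.

Here we optimize the yield in one temporal mode with three arbitrary linewidths, and without expanding in the gain. We first reduce the gain of the leading output mode to a scalar differential equation. We then derive a family of lower bounds on the energy, and construct pulses that attain the best of them.

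We start from the Hamiltonian

$$H=-3\hbar\Lambda\,a_G^{\dagger2}a_S^\dagger a_P+\mathrm{H.c.},\tag{1}$$

where $P$, $S$, and $G$ label phase-matched pump, seed, and generated resonances. Resonance $J$ has frequency $\omega_J$, amplitude decay rate $\Gamma_J=\omega_J/2Q_J$, and escape efficiency $\eta_J$. For input powers $P_P$ and $P_S$, the first-order output pair rate is [3]

$$R=\eta_G^2\mathcal R P_PP_S,\qquad \mathcal R=9\times2^6|\Lambda|^2\eta_S\eta_P\frac{Q_GQ_SQ_P}{\hbar^2\omega_P^2\omega_G\omega_S^2}.\tag{2}$$

As in Ref. [3], we treat the pump and seed classically, and we neglect the back-action of the pairs on them, nonlinear absorption, and all other resonances. With time in units of $1/\Gamma_G$ and $\tau_J=\Gamma_G/\Gamma_J$, the equations of motion are

$$\begin{aligned}
\tau_J(\dot u_J+i\delta_Ju_J)&=-u_J+s_J,\qquad J=P,S,\\
\dot a_G&=-(1+i\delta_G)a_G+g\,a_G^\dagger+\sqrt2\,a_{\rm in},
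\end{aligned}\tag{3}$$

with $g=u_Pu_S^*$ and $a_{\rm out}=\sqrt2a_G-a_{\rm in}$. The stored fields $u_J$ and inputs $s_J$ are scaled so that $|s_Ps_S|^2=2\mathcal RP_PP_S/\Gamma_G$. The $\delta_J(t)$ are arbitrary bounded real functions, which can include self- and cross-phase modulation.

The field $a_{\rm out}$ accounts for all light leaving resonance $G$; the channel receives it through a beam splitter of transmission $\eta_G$ [5]. It is a product of squeezed vacua in orthogonal temporal modes, with squeezing parameters $r_1\ge r_2\ge\dots$. Mode $j$ contains $\frac12\sinh^2r_j$ pairs on average. We seek the cheapest inputs for which $r_1\ge r$, where $r>0$ is given.

We consider two constraints, labelled by the number $n$ of pulsed inputs. For $n=1$, the pump has energy $E_P$ and the seed has peak power $P_S$, which includes the CW seed of Ref. [3]. We then scale $\sup|s_S|$ to 1, so that $|g|\le|u_P|$. For $n=2$, the seed is a pulse of energy $E_S$. From now on, sums and products over $J$ run over the pulsed inputs. The cost is

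$$W=\prod_J\int|s_J|^2dt=\begin{cases}2\mathcal RE_PP_S,&n=1,\\ 2\mathcal R\Gamma_GE_PE_S,&n=2.\end{cases}\tag{4}$$

Following Ref. [9], we eliminate the inputs. With $v_J=|u_J|$, Eq. (3) gives $|s_J|\ge|v_J+\tau_J\dot v_J|$, and so

$$W\ge\prod_J\|v_J\|_J^2,\qquad \|v\|_J^2=\int(v^2+\tau_J^2\dot v^2)\,dt.\tag{5}$$

In both cases $g$ is continuous and square integrable, and it vanishes as $t\to\pm\infty$.

We first express $r_1$ in terms of $g$. For a complex function $X\in H^1(\mathbb R)$, let $DX=\dot X+i\delta_GX+gX^*$. Integrating the time derivative of $X^*a_G+\mathrm{H.c.}$ gives

$$\int(X-DX)^*a_{\rm out}\,dt+\mathrm{H.c.}=\int(X+DX)^*a_{\rm in}\,dt+\mathrm{H.c.}$$

Every square-integrable mode function has the form $X-DX$, because the backward propagator of this equation for $X$ is bounded by $\exp(-|t-t'|+\|g\|_2|t-t'|^{1/2})$. The largest quadrature variance relative to vacuum is therefore $e^{2r_1}=\sup_X\|X+DX\|_2^2/\|X-DX\|_2^2$, or

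$$\tanh r_1=\sup_X\frac{2\,\mathrm{Re}\int gX^{*2}\,dt}{\int(|X|^2+|DX|^2)\,dt}.\tag{6}$$

Put $x=|X|$ and $\mathrm{Re}(gX^{*2})=hx^2$. Then $|h|\le|g|$ and $|DX|\ge|\dot x+hx|$.

We now complete the square with a Riccati variable, as in the classical calculus of variations. Define

$$m(\theta)=\frac{\cosh r-\cosh2\theta}{\sinh r}.\tag{7}$$

This function is strictly concave and has maximum $\tanh(r/2)$. It vanishes at $\theta=\pm r/2$, where $m'=\mp2$. For any $\theta(t)$, set $y=e^{2\theta}/\sinh r-\coth r$. Since $1-y^2=2(y+\coth r)\,m(\theta)$, we have

$$\begin{aligned}
&x^2+(\dot x+hx)^2-2hx^2\coth r\\
&\quad=(\dot x+hx+yx)^2-\frac{d}{dt}(yx^2)+\frac{2e^{2\theta}x^2}{\sinh r}\big[\dot\theta+m(\theta)-h\big].
\end{aligned}\tag{8}$$

The last term is nonnegative if

$$\dot\theta=|g|-m(\theta).\tag{9}$$

Suppose that Eq. (9) has a solution with $\theta(\pm\infty)=\pm r/2$. Integrating Eq. (8) shows that $r_1\le r$. If also $g\ge0$ and $\delta_G=0$, then $r_1=r$. Indeed, $y(\pm\infty)=\pm1$, so $X=\exp[-\int_0^t(g+y)\,dt']$ decays at both ends and makes the integral vanish.

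Conversely, suppose that $r_1>r$. By Eq. (6), the left side of Eq. (8) has a negative integral for some $X$ supported in an interval $[t_1,t_3]$. The solution of Eq. (9) with $\theta(t_1)=-r/2$ cannot fall below $-r/2$. If it stayed below $r/2$ until $t_3$, the right side would have a nonnegative integral. It therefore reaches $r/2$, for the first time at some $t_2$.

It is useful to restate this crossing condition in a form linear in $|g|$. For $w\ge0$, with $w$ and $\dot w$ integrable, define

$$F(w)=\int\max_{|\theta|\le r/2}\big[m(\theta)w-\theta\dot w\big]\,dt\ \ge\ \tanh(r/2)\int w\,dt.$$

For any $\theta(t)$ with values in $[-r/2,r/2]$, integration by parts gives

$$F(w)\ge\int wM_0\,dt,\qquad M_0=\dot\theta+m(\theta).\tag{10}$$

By concavity, equality holds if $\dot w=m'(\theta)w$. Wherever $|\theta|<r/2$, this condition is also necessary. Now extend the crossing solution by constants outside $[t_1,t_2]$, and take $w=\exp\int_0^t m'(\theta)\,dt'$. Then $F(w)=\int_{t_1}^{t_2}|g|w\,dt$, so

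$$\int|g|w\,dt\ge F(w)>0.\tag{11}$$

Such a $w$ also exists when $r_1=r$. To see this, apply the construction to a sequence of targets increasing to $r$, and normalize each weight to unit integral. The weights obey $|\dot w|\le2w\le2$, so a subsequence converges locally uniformly. The left side of Eq. (11) converges because $g(\pm\infty)=0$, and its limit is at least $\tanh(r/2)$. The right side is lower semicontinuous, since its integrand is convex in $(w,\dot w)$ and continuous in $r$. Thus $r_1\ge r$ always implies Eq. (11) for some $w$.

We can now bound the energy. Expanding $\int(\tau_J\dot v_J+\psi_Jv_J)^2dt\ge0$ gives the counterpart of Eq. (10) for the driven resonances,

$$\|v_J\|_J^2\ge\int v_J^2M_J\,dt,\qquad M_J=\tau_J\dot\psi_J+1-\psi_J^2,\tag{12}$$

with equality only if $\tau_J\dot v_J=-\psi_Jv_J$.

By a *path* we mean continuously differentiable, nondecreasing functions $\theta(\sigma)$ and $\psi_J(\sigma)$ of $\sigma\in\mathbb R$, with $|\theta|<r/2$ and $|\psi_J|<1$, whose derivatives never all vanish. Its length, which we require to be finite, is $L=\int\lambda\,d\sigma$, where

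$$\lambda=\min_{\nu>0}\frac1\nu\Big[\big(\nu\theta'+m(\theta)\big)^2\prod_J\big(\nu\tau_J\psi_J'+1-\psi_J^2\big)\Big]^{1/n}.\tag{13}$$

The logarithm of the expression being minimized is strictly convex in $\ln\nu$ and diverges at both ends. The minimizer is therefore unique, and $\lambda$ is positive and continuous.

Take any path and any nonnegative $v_J$ and $w$. Put $\rho=w\prod_Jv_J$, and suppose $Z=\int\rho\,dt>0$. We borrow an idea from the mass-transport proofs of Sobolev inequalities [10], and traverse the path according to

$$\int_{-\infty}^{\sigma(t)}\lambda\,d\sigma=\frac LZ\int_{-\infty}^t\rho\,dt'.$$

Where $\sigma(t)=\pm\infty$ we use the endpoints of the path. Choosing $\nu=\dot\sigma$ in Eq. (13) shows that $M_0^2\prod_JM_J\ge(L\rho/Z)^n$. All the $M$'s are nonnegative, so Eqs. (10) and (12) and Hölder's inequality give

$$F(w)^2\prod_J\|v_J\|_J^2\ge\Big[\int\Big(\rho^2M_0^2\prod_JM_J\Big)^{\frac1{n+2}}dt\Big]^{n+2}\ge L^nZ^2.\tag{14}$$

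If $r_1\ge r$, Eq. (11) supplies a $w$ with $Z\ge F(w)$. By Eq. (5), every path then gives the lower bound $W\ge L^n$.

Next we construct pulses and a path for which this bound is an equality. We set $\delta_J=0$ for the moment. Consider the norm

$$\|f\|_*=\sup_w\frac{\int|f|w\,dt}{F(w)}\le\coth(r/2)\sup|f|.$$

Even, nonnegative, log-concave functions with $\|v\|_J\le1$ are bounded and equicontinuous, and they obey $v\le|2t|^{-1/2}$. They form a closed, and hence compact, set under uniform convergence. So $\|\prod_Jv_J\|_*$ attains a maximum $Z>0$ on these sets, at functions of unit norm. Let $f$ be the product of these functions.

To find the best weight for $f$, solve $\dot\theta=\mu f-m(\theta)$ for $t\ge0$, with $\theta(0)=0$ and $\mu>0$. For small $\mu$, $\dot\theta$ is negative somewhere. For large $\mu$, $\theta$ exceeds $r/2$ somewhere. Both conditions are open in $\mu$, and they exclude each other: above $r/2$ the solution keeps increasing, whereas a negative $\dot\theta$ stays negative because

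$$\frac d{dt}\Big(\dot\theta\,e^{\int_0^t m'(\theta)dt'}\Big)=\mu\dot f\,e^{\int_0^t m'(\theta)dt'}\le0.$$

Some $\mu$ therefore satisfies neither condition. Its solution is nondecreasing and bounded, so it tends to the zero $r/2$ of $m$. We extend it to an odd function.

The weight $w\propto\exp\int_0^tm'(\theta)\,dt'$ is even and log-concave, and we normalize it to $F(w)=1$. By Eq. (10), every weight $\tilde w$ has $F(\tilde w)\ge\mu\int f\tilde w\,dt$, with equality for $w$. Hence $Z=\int fw\,dt=1/\mu$.

Let $b_J$ be the product of $w$ and the other pulsed field, if there is one. Then $v_J$ maximizes $\int b_Jv\,dt$ within its log-concave class. Over the whole ball $\|v\|_J\le1$, the unique maximizer is proportional to the convolution of $b_J$ with $e^{-|t|/\tau_J}$. Products and convolutions preserve log-concavity [11], so this maximizer lies in the class and must equal $v_J$. Thus $v_J>0$ and, with $\rho=w\prod_Jv_J$,

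$$\begin{gathered}
v_J-\tau_J^2\ddot v_J=\mu\rho/v_J,\qquad \dot w=m'(\theta)w,\\
\dot\theta=\mu\prod_Jv_J-m(\theta),\qquad\theta(\pm\infty)=\pm r/2.
\end{gathered}\tag{15}$$

Set $\psi_J=-\tau_J\dot v_J/v_J$. It is nondecreasing by log-concavity, and the convolution formula gives $|\psi_J|<1$. Also $|\theta|<r/2$, since $f>0$ would otherwise carry $\theta$ past that value. For these functions, Eq. (15) reads $wM_0=v_J^2M_J=\mu\rho$. It has the first integral

$$w\,m(\theta)+\frac12\sum_Jv_J^2(1-\psi_J^2)=\mu\rho,$$

because both sides vanish at infinity and have derivative $\mu\rho\,(\dot w/w+\sum_J\dot v_J/v_J)$. Dividing by $\mu\rho$ and rearranging, we find

$$\frac{2\dot\theta}{M_0}+\sum_J\frac{\tau_J\dot\psi_J}{M_J}=n.$$

So $(\theta,\psi_J)$ is a path with $\sigma=t$, and the minimum in Eq. (13) occurs at $\nu=1$. This gives $\lambda=\mu^{1+2/n}\rho$ and $L^n=\mu^2$.

On the other hand, the inputs $s_J=\mu^{1/n}(v_J+\tau_J\dot v_J)$, with $s_S=1$ if $n=1$, cost $W=\mu^2$. They produce $g=\mu f$, which has $r_1=r$ by Eq. (9). The least cost over all complex waveforms is therefore

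$$\boxed{\,W_{\min}(r)=\max_{\rm paths}L^n=\mu^2\,}\tag{16}$$

for all linewidths and all $r$. This is our main result.

The optimal stored envelopes are unique, apart from a time shift and a redistribution of energy between pump and seed. Indeed, any optimal input must give equality throughout Eq. (14) on the path just constructed. Its fields then obey $\tau_J\dot v_J=-\psi_Jv_J$ and $\dot w=m'(\theta)w$ on the interval where $\sigma(t)$ is finite. The coefficients are bounded, so $\rho$ cannot vanish in that interval or at a finite endpoint, and the interval is the whole line. Equality in Eq. (13) then forces $\dot\sigma=1$, which fixes each $v_J$ up to a shift and a constant factor.

Equation (16) also reveals a hidden convexity. For fixed $\theta(\sigma)$, $\lambda$ is a minimum of geometric means of nonnegative concave functions of $(\psi_J,\psi_J')$, so $L$ is concave in the $\psi_J$. Any trial path and any trial pulse bracket $W_{\min}$.

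The lower bound holds for arbitrary frequency shifts. When they are present, we give $u_S$ the phase $-\int\delta_S\,dt$ and $u_P$ the phase $-\int(\delta_S+2\delta_G)\,dt$. The same envelopes then give $r_1=r$. By Eq. (3), the cost rises by a factor of at most $1+\tau_P^2\sup\Delta^2$, where $\Delta=\delta_P-\delta_S-2\delta_G$. Equation (16) thus remains exact for $\Delta=0$, and nearly so when the net mismatch is well within the pump linewidth. We take $\Delta=0$ below.

We now evaluate the minimum for $n=1$. A path with $\psi_P=0$ and $\theta$ running from $-r/2$ to $r/2$ has $\lambda=4m\theta'$. Its length is $4\Phi$, where

$$\Phi=\int_{-r/2}^{r/2}m\,d\theta=r\coth r-1.$$

For an upper bound we take $\dot\theta=\beta m(\theta)$ with $\beta>0$. The solution is $e^{2\theta}=\cosh(\beta t+r/2)/\cosh(\beta t-r/2)$. By Eq. (9), the pulse

$$g_\beta=(1+\beta)m=\frac{1+\beta}2\Big[\tanh\Big(\beta t+\frac r2\Big)-\tanh\Big(\beta t-\frac r2\Big)\Big]\tag{17}$$

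has exactly $r_1=r$. It is driven by $s_P=g_\beta+\tau_P\dot g_\beta$. Since $\int mm'^2d\theta=\frac23-2\Phi/\sinh^2r$, its cost is

$$\begin{aligned}
W_\beta&=\frac{(1+\beta)^2}\beta\Big[\Phi+\beta^2\tau_P^2\Big(\frac23-\frac{2\Phi}{\sinh^2r}\Big)\Big]\\
&\le\frac{(1+\beta)^2}\beta\,\Phi\,\Big(1+\frac45\beta^2\tau_P^2\Big).
\end{aligned}\tag{18}$$

With $\xi=\tanh^2r$, the last inequality is equivalent to $\Phi\ge(\xi/3)/(1-3\xi/5)$. This follows term by term from $\Phi=\sum_{l\ge1}\xi^l/(2l+1)$. Taking $\beta=1$, we obtain

$$\boxed{\,1\le\frac{\mathcal RP_SE_P^{\min}}{2(r\coth r-1)}\le1+\frac45\frac{\Gamma_G^2}{\Gamma_P^2}\,}\tag{19}$$

at every gain. For a broad pump resonance, the best pulse changes from a $\mathrm{sech}^2$ shape at low gain to a flat top at high gain. The flat top has twice the CW threshold amplitude and lasts a time $r/\Gamma_G$.

For $n=2$ we can evaluate the high-gain limit. Let $B(T)=\prod_J(1+\pi^2\tau_J^2/T^2)^{1/2}$. On $|t|\le T/2$ take $v_J=\cos(\pi t/T)$ and $w=1$. Outside, take $v_J=0$ and $w=e^{T-2|t|}$. Then $F(w)=r+T\tanh(r/2)$, and Eqs. (14) and (16) give $\sqrt{W_{\min}}\le(r+T)B(T)$.

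For the reverse bound, let $|t|\le T/2$ be the interval on which the optimal solution has $|\theta|\le r/2-\ln r$. There $m\ge1-O(r^{-2})$, so Eq. (9) bounds the integral of $g$ over this interval from below. Put $\tau=\max_J\tau_J$ and $q=\pi/(T+2\tau)$. In Eq. (12), take $\psi_J=\tau_Jq\tan qt$ on the interval, and constant outside. Then $|\psi_J|\le q\tau\cot q\tau\le1$, and $M_J=1+\tau_J^2q^2$ on the interval. The Cauchy–Schwarz inequality gives

$$\sqrt{W_{\min}}\ge\big[r-2\ln r+T\big(1-O(r^{-2})\big)\big]B(T+2\tau).$$

Both bounds are smallest near $T^3=\pi^2(\tau_P^2+\tau_S^2)r$, and they agree to $O(\ln r)$:

$$\sqrt{W_{\min}}=r+\frac32\big[\pi^2(\tau_P^2+\tau_S^2)\,r\big]^{1/3}+O(\ln r).\tag{20}$$

We turn next to the total number of pairs created, $N=\frac12\sum_j\sinh^2r_j$. The probability that no photon leaves resonance $G$ is $\prod_j\mathrm{sech}\,r_j$. It is also the final squared norm of the no-jump state [12], which has the form $c\,e^{za_G^{\dagger2}/2}|\mathrm{vac}\rangle$, with

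$$\dot z=g-g^*z^2-2(1+i\delta_G)z,\qquad\dot c=-g^*zc/2.$$

Since $d|z|/dt\le|g|(1-|z|^2)-2|z|$, we have $|z|<1$, $\|z\|_2\le\|g\|_2/2$, and $z(\infty)=0$. Therefore

$$\sum_j\ln\cosh^2r_j=2\,\mathrm{Re}\int g^*z\,dt\le V,\tag{21}$$

where $V=W$ for $n=1$ and $V=2\sqrt W$ for $n=2$.

Given $W$, define $\bar r$ by $4\Phi(\bar r)=W$ for $n=1$, and by $W_{\min}(\bar r)=W$ for $n=2$. Each term in Eq. (21) is at most $U=\ln\cosh^2\bar r$. We also have $U\le V\le2U$. For $n=1$ this follows by comparing the series for $\Phi$ with $U=\sum_{l\ge1}\xi^l/l$, and for $n=2$ it follows from Eq. (20) when $\bar r$ is large. Under these constraints, the convex sum $\sum_j(e^{\ln\cosh^2r_j}-1)$ is largest when just two exponents are nonzero, namely $U$ and $V-U$. Hence

$$2N\le\cosh^2\bar r+\frac{e^V}{\cosh^2\bar r}-2.\tag{22}$$

For $n=1$ and small $W$, this reduces to $N\le\mathcal RE_PP_S$ at leading order, which is the CW yield of Eq. (2). At any gain, the right side of Eq. (22) is at most $2\sinh^2\bar r$. Its ratio to $\sinh^2\bar r$ tends to $4/3$ at low gain and to $1+16e^{-4}\approx1.29$ at high gain. So, up to the energy margin in Eq. (19), the pulse $g_1$ puts into a single mode at least half as many pairs as any waveform can create in all modes together. For $n=2$ the ratio tends to 1 by Eq. (20), so the solutions of Eq. (15) also maximize the total yield asymptotically.

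To illustrate these results, we use the AlN-Si$_3$N$_4$ ring considered in Ref. [3]. It has $Q_G=Q_S=4\times10^5$, $Q_P=6.4\times10^4$, $\eta_J=1/2$, and $\eta_G^2\mathcal R=1.4\times10^9\ \mathrm{s^{-1}W^{-2}}$. For pairs at 1550 nm, $\Gamma_G=1.52\times10^9\ \mathrm{s^{-1}}$ and $\tau_P=0.0533$. The two sides of Eq. (19) then differ by less than 0.23%. With a 10 mW seed, reaching $e^{2r}=10$ before loss requires about 15 nJ of pump energy.

The pump used in Ref. [3] is a Gaussian of duration $T_0=10$ ps, which we take to be the intensity FWHM. The crossing condition and Eq. (3) imply $r_1\le\int|g|\,dt\le\int|s_P|\,dt$. For a Gaussian, $(\int|s_P|\,dt)^2=W\,\Gamma_GT_0\sqrt{\pi/\ln2}$, so this pulse needs $W\ge30.9\,r^2$. Since $\Phi\le r^2/3$, the pulse $g_1$ needs $W\le1.34\,r^2$. The energy is reduced by a factor of at least 23 at every gain.

Finally, we consider the separability of the pairs. To first order in $g\ge0$, the $r_j$ are the positive stationary values of Eq. (6), so they solve $-\ddot x+x=2gx/r_j$. In this limit $g_\beta=\frac12(1+\beta)r\,\mathrm{sech}^2\beta t$, and the Pöschl–Teller spectrum gives

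$$\frac{r_j}r=\frac{\epsilon(\epsilon+1)}{(\epsilon+j-1)(\epsilon+j)},\qquad\epsilon=1/\beta.\tag{23}$$

The Schmidt number $K=(\sum_jr_j^2)^2/\sum_jr_j^4$ is 1.33 for $\beta=1$, so the cheapest pulse does not give separable pairs. For $\beta=20$, however, $K=1.0014$ and Eq. (18) gives $W\le14.1\,r^2$. This improves on the value $K=1.0016$ reported for the Gaussian pulse [3], with less than half the pump energy. We do not claim that it is the cheapest pulse with that Schmidt number.

In summary, we have found the minimum energy for generating a given number of pairs in one temporal mode by resonant StTOPDC, for arbitrary linewidths and gain. Because the bounds involve only the moduli of the driving fields, they apply equally to degenerate second-order down-conversion ($n=1$) and to dual-pump four-wave mixing ($n=2$). The exact maximum of the total pair number at intermediate gain, and the optimum in the presence of a large Kerr mismatch, remain open.

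**Data Availability.** No experiments or simulations were performed. The numerical values follow from the formulas above and the parameters of Ref. [3].

**References**

1. C. Okoth, A. Cavanna, N. Joly, and M. Chekhova, "Seeded and unseeded high order parametric down conversion," arXiv:1811.07200.
2. G. Mougin-Trichon, V. Boutou, C. Felix, D. Jegouso, and B. Boulanger, "Photon-triplets for quantum optics generated by a phase-matched third-order difference-frequency mixing in a KTiOPO₄ bulk crystal pumped at 532 nm," arXiv:2603.28519.
3. M. Banic, M. Liscidini, and J. E. Sipe, "Generation of photon pairs by stimulated emission in ring resonators," arXiv:2107.06339.
4. M. Banic, M. Liscidini, and J. E. Sipe, "Resonant and non-resonant integrated third order parametric down-conversion," arXiv:2204.09159.
5. C. Cui, C. N. Gagatsos, S. Guha, and L. Fan, "High-purity pulsed squeezing generation with integrated photonics," arXiv:2007.07387.
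6. C. Vendromin and M. M. Dignam, "Optimization of a lossy microring resonator system for the generation of quadrature-squeezed states," arXiv:2007.10514.
7. J. M. Lukens, K. V. Myilswamy, A. Miloshevsky, and H.-H. Lu, "Beyond critical coupling: optimal design considerations for spontaneous four-wave mixing in microring resonators," arXiv:2511.08563.
8. E. Brusaschi, M. Liscidini, M. Galli, D. Bajoni, and M. Borghi, "Time-resolved characterization of pulsed squeezed light from a strongly driven silicon nitride microresonator," arXiv:2510.04300.
9. A. Krasnok, "Which pulse maximizes resonant nonlinear conversion?" arXiv:2608.19464.
10. D. Cordero-Erausquin, B. Nazaret, and C. Villani, "A mass-transportation approach to sharp Sobolev and Gagliardo–Nirenberg inequalities," Adv. Math. **182**, 307 (2004).
11. A. Prékopa, "On logarithmic concave measures and functions," Acta Sci. Math. (Szeged) **34**, 335 (1973).
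12. H. J. Carmichael, *An Open Systems Approach to Quantum Optics* (Springer, 1993).
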